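# An elementary proof of Lacour's oracle inequality for Markov transition densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacour (2007) proved an oracle inequality, with no logarithmic loss, for a penalized least-squares estimator of the transition density of a Markov chain. Her proof couples the chain with independent blocks and applies Talagrand's inequality. We give a short, self-contained proof from two moment computations. It uses no coupling, blocking or chaining, and quotes no concentration inequality. It also gives more: the required mixing exponent drops from 14 to 4, and the penalty constant 45 can be replaced by any number greater than 1. The threshold 1 cannot be lowered.

## 1. The theorem

### Setting

Let $(X_i)$ be a stationary real Markov chain with kernel $P(x,dy)=\pi(x,y)\,dy$ and invariant law $\mu(dx)=f(x)\,dx$. We observe $X_1,\dots,X_{n+1}$ and estimate $s=\pi\mathbf 1_A$, where $A=A_1\times A_2$ is compact. Assume that, for positive constants $B,f_0,f_1$,
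$$\pi\le B\ \text{ on }A,\qquad f_0\le f\le f_1\ \text{ on }A_1 .$$
With $\|\nu-\nu'\|_{TV}=\sup_E|\nu(E)-\nu'(E)|$, put $\beta_0=1$ and
$$\beta_r=\int\|P^r(x,\cdot)-\mu\|_{TV}\,\mu(dx),\qquad \Theta_k=\sum_{r\ge0}(r+1)^{k-1}\beta_r .$$
Write $\|t\|$ for the norm of $L^2(\mathbb R^2)$, $d(\cdot,\cdot)$ for the associated distance, and
$$\|t\|_n^2=\frac1n\sum_{i=1}^n\int t(X_i,y)^2\,dy,\qquad \|t\|_f^2=\mathbb E\|t\|_n^2=\iint t(x,y)^2f(x)\,dx\,dy .$$

The models are $S_m=F_{m_1}\otimes H_{m_2}$, for $m=(m_1,m_2)\in\mathcal M_n$. Here $F_{m_1}$ and $H_{m_2}$ are spaces of functions supported in $A_1$ and $A_2$, of dimensions $D_{m_1}$ and $D_{m_2}$. Put $D_m=D_{m_1}D_{m_2}$. As in [8], assume:

- **(M1)** $1\le D_{m_1},D_{m_2}\le n^{1/3}$.
- **(M2)** $\|u\|_\infty^2\le\phi_1D_{m_1}\int u^2$ for $u\in F_{m_1}$, and $\|v\|_\infty^2\le\phi_2D_{m_2}\int v^2$ for $v\in H_{m_2}$.
- **(M3)** The spaces $F_{m_1}$ are nested, and so are the spaces $H_{m_2}$.

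By (M3), a model is determined by its pair of dimensions. We list each model once. Define
$$\gamma_n(t)=\|t\|_n^2-\frac2n\sum_{i=1}^nt(X_i,X_{i+1}),\qquad \operatorname{pen}(m)=KB\,\frac{D_m}{n}.$$
Let $\hat\pi_m$ minimize $\gamma_n$ on $S_m$, let $\hat m$ minimize $\gamma_n(\hat\pi_m)+\operatorname{pen}(m)$, and set $\tilde\pi=\hat\pi_{\hat m}$. Any measurable choice of minimizers is allowed.

### Previous results

**Theorem A** (Lacour [8, Theorem 1]). *Suppose the chain is irreducible and positive recurrent. Suppose that $\beta_r\le e^{-\gamma r}$ with $\gamma>0$, or $\beta_r\le r^{-\gamma}$ with $\gamma>14$. Take $B=\sup_A\pi$, $f_1=\sup_{A_1}f$ and $K=45$. Then*
$$\mathbb E\|\tilde\pi-s\|_n^2\le\max(5f_1,6)\,\min_m\{d^2(s,S_m)+\operatorname{pen}(m)\}+\frac{C'}n ,$$
*where $C'$ depends on $\phi_1,\phi_2,B,f_0,f_1,\gamma$.*

The proof in [8] constructs two coupled copies of the chain, splits the noise into four sums of independent blocks, and applies Talagrand's inequality [11] to each. It compares the empirical and true norms using Bernstein's inequality for blocks and a matrix lemma of Baraud, Comte and Viennet.

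Later work treats neighbouring problems. Akakpo and Lacour [1] select piecewise polynomials on irregular partitions. Sart [9] dispenses with mixing, but uses another estimator and a Hellinger loss, and pays a logarithmic factor. Comte and Marie [6] adapt the contrast $\gamma_n$ to independent copies of a diffusion. I know of no earlier proof of Theorem A simpler than the original.

### What is new

**Theorem 1.** *Assume $\Theta_4<\infty$. Let $0<\eta<1$ and $K>\eta^{-2}$. Then, for every $n\ge1$,*
$$\mathbb E\|\tilde\pi-s\|_n^2\le\min_m\left\{\frac{1}{(1-\eta)^2}\inf_{t\in S_m}\|t-s\|_f^2+\frac{2}{1-\eta}\operatorname{pen}(m)\right\}+\frac Cn ,$$
*where $C$ depends only on $K,\eta,\phi_1,\phi_2,B,f_0$ and an upper bound for $\Theta_4$.*

This contains Theorem A. Indeed, $\Theta_4$ is bounded in terms of $\gamma$ under geometric mixing, and under arithmetic mixing as soon as $\gamma>4$. For $K=45$ and $\eta=1/6$, the expression in braces is at most
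$$1.44\,f_1\,d^2(s,S_m)+2.4\operatorname{pen}(m).$$
(If $\sup_A\pi=0$, the loss is almost surely zero and there is nothing to prove.)

The main contribution is the proof, which is all in Section 2. Mixing enters once, through an eighth moment of the Gram matrix. The noise is handled on the original chain, by averaging a scalar martingale bound over a Gaussian direction. Section 3 deduces Lacour's $L^2$ oracle inequality and shows that $K<1$ is not admissible.

The individual devices have precedents:

- Expanding a moment and sorting the terms by their gaps is classical for mixing sequences [7, 12].
- Restricting an exponential supermartingale to a norm-comparison event is used for autoregression in [3], where it is followed by chaining.
- Spokoiny [10] bounds Euclidean norms under a local exponential moment condition such as (5) below. Bahmani [2] bounds norms by averaging directional moments.

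No result of these papers is assumed.

## 2. Proof of Theorem 1

Fix $\varepsilon\in(0,1/2]$ so small that
$$(1+\varepsilon)^3\le\lambda K,\qquad\text{where }\lambda=(1-\varepsilon)\eta^2 .\tag{1}$$
The letter $C$ denotes constants with the dependence stated in Theorem 1. For vectors and matrices, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product of the entries.

By (M3) and Gram–Schmidt, there are orthonormal families $(u_j)$ in $L^2(\mu)$ and $(v_l)$ in $L^2(dy)$, spanning the largest $F_{m_1}$ and the largest $H_{m_2}$, such that
$$S_m=\operatorname{span}\{e_{jl}:j\le D_{m_1},\ l\le D_{m_2}\},\qquad e_{jl}(x,y)=u_j(x)v_l(y).$$
The $e_{jl}$ are orthonormal for $\|\cdot\|_f$. Let $\mathcal S$ be their span.

Applying (M2) to $\sum_{j\le D_{m_1}}u_j(x)u_j(\cdot)$ at the point $x$ gives $\sum_{j\le D_{m_1}}u_j(x)^2\le\phi_1D_{m_1}/f_0$. Likewise $\sum_{l\le D_{m_2}}v_l(y)^2\le\phi_2D_{m_2}$. So, with $\phi=\phi_1\phi_2/f_0$,
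$$\|t\|_\infty^2\le\phi D_m\|t\|_f^2\qquad(t\in S_m).\tag{2}$$

### 2.1 The Gram matrix

Let $Y(x)$ be the matrix with entries $u_j(x)u_{j'}(x)-\delta_{jj'}$. It is the matrix $(u_j(x)u_{j'}(x))$, whose norm is $\sum_ju_j(x)^2$, minus its $\mu$-mean. Hence
$$\int Y\,d\mu=0,\qquad |Y|\le L:=2\phi_1n^{1/3}/f_0 .$$
Put $\bar Y=\frac1n\sum_{i=1}^nY(X_i)$ and $\Omega=\{|\bar Y|\le\varepsilon\}$. For $t=\sum a_{jl}e_{jl}$ we have $\|t\|_n^2-\|t\|_f^2=\sum_l\langle a_{\cdot l},\bar Ya_{\cdot l}\rangle$. Therefore, on $\Omega$,
$$(1-\varepsilon)\|t\|_f^2\le\|t\|_n^2\le(1+\varepsilon)\|t\|_f^2\qquad(t\in\mathcal S).\tag{3}$$

**Lemma 2.** *For every integer $k\ge1$, $\ \mathbb P(\Omega^c)\le C_k\Theta_k\,n^{-k/3}$, where $C_k$ depends only on $k$, $\varepsilon$ and $\phi_1/f_0$.*

*Proof.* Expand
$$|n\bar Y|^{2k}=\sum_{\mathbf i\in\{1,\dots,n\}^{2k}}T_{\mathbf i},\qquad T_{\mathbf i}=\prod_{a=1}^k\big\langle Y(X_{i_{2a-1}}),Y(X_{i_{2a}})\big\rangle .$$
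Call $r=\max_a\min_{b\ne a}|i_a-i_b|$ the *gap* of $\mathbf i$.

*A tuple with gap $r$ has $|\mathbb ET_{\mathbf i}|\le4L^{2k}\beta_r$.* This is clear for $r=0$, since $|T_{\mathbf i}|\le L^{2k}$. Let $r\ge1$. Given $(X_j)_{j\le i}$, the sequence $(X_j)_{j\ge i+r}$ is the chain started from $P^r(X_i,\cdot)$ instead of $\mu$. So the joint law of these two sequences is within $\beta_r$, in total variation, of the product of their laws.

Choose $a$ attaining the gap, and apply this fact on each side of the time $i_a$. At a cost of $2\beta_r$ in total variation, $X_{i_a}$ becomes independent of all the other $X_{i_b}$. Under that law $T_{\mathbf i}$ has mean zero, because it is linear in the centred matrix $Y(X_{i_a})$. The bound follows.

*There are $O_k\big(n^k(r+1)^{k-1}\big)$ tuples with gap $r$.* Join each position $a\in\{1,\dots,2k\}$ to a position $b\neq a$ that minimizes the length $|i_a-i_b|$. This graph has no isolated vertex, so it has $q\le k$ components. All its edges have length at most $r$, and one has length exactly $r$. Mark such an edge, and choose a spanning tree in each component, keeping the marked edge.

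There are $O_k(1)$ possible marked forests. Given the forest, the tuple is determined by one time in each tree and the signed differences along the $2k-q$ edges. Since $r+1\le n$, the number of choices is at most
$$n^q\cdot2\cdot(2r+1)^{2k-q-1}\le4^kn^k(r+1)^{k-1}.$$

Summing over $r$ gives $\mathbb E|\bar Y|^{2k}=O_k\big(\Theta_kL^{2k}n^{-k}\big)$. Markov's inequality finishes the proof. ∎

### 2.2 The noise

For $t\in\mathcal S$, put
$$Z(t)=\frac1n\sum_{i=1}^n\Big(t(X_i,X_{i+1})-\int t(X_i,y)\pi(X_i,y)\,dy\Big),\qquad \chi_m^2=\sum_{j\le D_{m_1},\ l\le D_{m_2}}Z(e_{jl})^2 .$$

**Lemma 3.** *For every $m$,*
$$\mathbb E\Big[\mathbf 1_\Omega\Big(\chi_m^2-(1+\varepsilon)^3B\frac{D_m}n\Big)_+\Big]\le\frac{C}{nD_m^2}.$$

*Proof.* Write $D=D_m$ and $\sigma^2=(1+\varepsilon)^2B$. Let $W\in\mathbb R^D$ have coordinates $\sqrt n\,Z(e_{jl})/\sigma$, for $j\le D_{m_1}$ and $l\le D_{m_2}$. Since $\chi_m^2=\sigma^2|W|^2/n$, we must show that
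$$\mathbb E\big[\mathbf 1_\Omega\,(|W|^2-(1+\varepsilon)D)_+\big]\le CD^{-2}.\tag{4}$$

For $t\in S_m$, let $\xi_i=t(X_i,X_{i+1})$ and $\mathbb E_i=\mathbb E[\,\cdot\mid X_1,\dots,X_i]$. By the Markov property, and because $t$ vanishes off $A$,
$$nZ(t)=\sum_{i=1}^n(\xi_i-\mathbb E_i\xi_i),\qquad \mathbb E_i\xi_i^2\le B\int t(X_i,y)^2\,dy .$$
Martingale differences are orthogonal, so $\mathbb EZ(t)^2\le B\|t\|_f^2/n$ and $\mathbb E|W|^2\le D$. It therefore suffices to prove (4) when $D$ exceeds a suitable constant.

*One direction.* Suppose $\|t\|_\infty\le\varepsilon$. Since $e^x\le1+x+(1+\varepsilon)x^2/2$ for $|x|\le\varepsilon$,
$$\mathbb E_ie^{\xi_i}\le\exp\Big(\mathbb E_i\xi_i+\frac{(1+\varepsilon)B}2\int t(X_i,y)^2\,dy\Big).$$
Successive conditioning gives $\mathbb E\exp\big(nZ(t)-(1+\varepsilon)Bn\|t\|_n^2/2\big)\le1$. By (3),
$$\mathbb E\big[\mathbf 1_\Omega\,e^{nZ(t)}\big]\le e^{\sigma^2n\|t\|_f^2/2}.$$
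For $\theta\in\mathbb R^D$, take $t=\sum\theta_{jl}e_{jl}/(\sigma\sqrt n)$. By (M1) we have $n\ge D^{3/2}$, so (2) gives $\|t\|_\infty^2\le\phi|\theta|^2/(\sigma^2\sqrt D)$. With $c=\varepsilon^2\sigma^2/\phi$, we obtain
$$\mathbb E\big[\mathbf 1_\Omega\,e^{\langle\theta,W\rangle}\big]\le e^{|\theta|^2/2}\qquad\text{whenever }|\theta|^2\le c\sqrt D.\tag{5}$$

*Averaging over directions.* Let $p=\lceil D^{1/3}\rceil$. We may assume that $D$ is large enough for $2p\le\min(c\sqrt D,\ \varepsilon D/2)$. For $g\in\mathbb R^D\setminus\{0\}$, use (5) at $\theta=\pm\sqrt{2p}\,g/|g|$, together with $x^{2p}\le(2p)!\cosh x$. This gives
$$\mathbb E\big[\mathbf 1_\Omega\langle g,W\rangle^{2p}\big]\le(2p)!\Big(\frac e{2p}\Big)^p|g|^{2p}.$$
Now integrate in $g$ against the standard Gaussian law. For fixed $W$, the integral of $\langle g,W\rangle^{2p}$ is $\frac{(2p)!}{2^pp!}|W|^{2p}$. The integral of $|g|^{2p}$ is $D(D+2)\cdots(D+2p-2)$. Since $p!\le ep\,(p/e)^p$, we get
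$$\mathbb E\big[\mathbf 1_\Omega|W|^{2p}\big]\le p!\Big(\frac ep\Big)^p(D+2p)^p\le ep\,\big((1+\varepsilon/2)D\big)^p .$$
Finally, $(x-a)_+\le a(x/a)^p$ for $x\ge0$ and $a>0$. So the left side of (4) is at most
$$ep\,(1+\varepsilon)D\,\Big(\frac{1+\varepsilon/2}{1+\varepsilon}\Big)^{p}.$$
This is at most $CD^{-2}$, because $p=\lceil D^{1/3}\rceil$. ∎

### 2.3 Model selection

Let
$$R=\sum_{m}\big(\chi_m^2-(1+\varepsilon)^3BD_m/n\big)_+ .$$
Since $\sum_mD_m^{-2}\le\big(\sum_{j\ge1}j^{-2}\big)^2<3$, Lemma 3 gives $\mathbb E[\mathbf 1_\Omega R]\le C/n$. By (1), $\chi_m^2\le\lambda\operatorname{pen}(m)+R$ for all $m$ simultaneously.

Fix $m$ and $t\in S_m$. Put
$$h=\tilde\pi-t,\qquad a=\|\tilde\pi-s\|_n,\qquad b=\|t-s\|_n .$$
On $\mathcal S$ we have the identity $\gamma_n(\cdot)=\|\cdot-s\|_n^2-\|s\|_n^2-2Z(\cdot)$. The definition of $\tilde\pi$ therefore gives
$$a^2\le b^2+2Z(h)+\operatorname{pen}(m)-\operatorname{pen}(\hat m).\tag{6}$$

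**On $\Omega$.** The function $h$ is a combination of the $e_{jl}$ that lie in $S_m$ or in $S_{\hat m}$. By Cauchy–Schwarz, $Z(h)^2\le\|h\|_f^2(\chi_m^2+\chi_{\hat m}^2)$. Hence, using (3),
$$2Z(h)\le\lambda\|h\|_f^2+\frac{\chi_m^2+\chi_{\hat m}^2}\lambda\le\eta^2(a+b)^2+\operatorname{pen}(m)+\operatorname{pen}(\hat m)+\frac{2R}\lambda .$$
Insert this in (6), and use $(a+b)^2\le\frac{a^2}\eta+\frac{b^2}{1-\eta}$ and $1+\frac{\eta^2}{1-\eta}\le\frac1{1-\eta}$. We find
$$(1-\eta)a^2\le\frac{b^2}{1-\eta}+2\operatorname{pen}(m)+\frac{2R}\lambda .$$
Since $\mathbb Eb^2=\|t-s\|_f^2$,
$$\mathbb E[\mathbf 1_\Omega a^2]\le\frac{\|t-s\|_f^2}{(1-\eta)^2}+\frac{2\operatorname{pen}(m)}{1-\eta}+\frac Cn .\tag{7}$$

**Off $\Omega$.** We always have $\gamma_n(\tilde\pi)\le\gamma_n(0)=0$. Apply (M2) to each function $\tilde\pi(X_i,\cdot)$, and then Cauchy–Schwarz:
$$\|\tilde\pi\|_n^2\le\frac2n\sum_{i=1}^n\tilde\pi(X_i,X_{i+1})\le2(\phi_2n^{1/3})^{1/2}\|\tilde\pi\|_n .$$
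Thus
$$\|\tilde\pi\|_n^2\le4\phi_2n^{1/3}.\tag{8}$$
Also $\|s\|_n^2\le B$, because $s^2\le B\pi$. Lemma 2 with $k=4$ now gives
$$\mathbb E[\mathbf 1_{\Omega^c}a^2]\le(8\phi_2n^{1/3}+2B)\,\mathbb P(\Omega^c)\le C/n .$$
Add this to (7) and minimize over $t$ and $m$. Theorem 1 is proved. ∎

**Remark.** The Gaussian average is what allows the scalar bound (5) to replace Talagrand's inequality. A union bound over a net of the sphere would need (5) at $|\theta|^2$ of order $D$. Inequality (2) supplies it only up to order $n/D$, so that route stops at $D\approx n^{1/2}$, while (M1) allows $D\approx n^{2/3}$. The average needs (5) only at $|\theta|^2=2p\approx2D^{1/3}$.

## 3. Two complements

### The $L^2$ risk

Let $\tilde\pi^*=\tilde\pi\,\mathbf 1\{\|\tilde\pi\|\le n^{2/3}\}$. Lacour's second oracle inequality [8, Section 5] bounds the $L^2$ risk of $\tilde\pi^*$. It has leading constant $\max(36f_1/f_0+2,\ 36/f_0)$ and requires $\gamma>20$ in the arithmetic case. The following version needs only $\gamma>7$.

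**Corollary 4.** *If $\Theta_7<\infty$ and $K=45$, then*
$$\mathbb E\|\tilde\pi^*-s\|^2\le\min_m\Big\{\Big(2+\frac{20f_1}{f_0}\Big)d^2(s,S_m)+\frac{20}{f_0}\operatorname{pen}(m)\Big\}+\frac Cn ,$$
*where $C$ may now also depend on an upper bound for $\Theta_7$.*

*Proof.* Since $f_0\|s\|^2\le\|s\|_f^2\le B$, we always have $\|\tilde\pi^*-s\|^2\le2n^{4/3}+2B/f_0$. This settles the case $n<8\phi_2/f_0$. By Lemma 2 with $k=7$, it also shows that $\Omega^c$ contributes at most $C/n$.

Let $n\ge8\phi_2/f_0$ and work on $\Omega$. By (3), $\|\cdot\|^2\le(2/f_0)\|\cdot\|_n^2$ on $\mathcal S$. Then (8) gives $\|\tilde\pi\|^2\le n^{4/3}$, so $\tilde\pi^*=\tilde\pi$. For $t\in S_m$,
$$\|\tilde\pi-s\|^2\le2\|t-s\|^2+2\|\tilde\pi-t\|^2\le2\|t-s\|^2+\frac8{f_0}\big(\|\tilde\pi-s\|_n^2+\|t-s\|_n^2\big).$$
Take expectations and apply Theorem 1 with $\eta=1/6$. The constants follow from $8(1.44+1)<20$ and $8\cdot2.4<20$. ∎

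The anisotropic Besov rates in [8] follow by inserting approximation bounds into the two oracle inequalities, so they also hold under these weaker mixing conditions. The minimax lower bound and the random-penalty variant in [8] are separate statements and are not treated here.

### The threshold for the penalty

**Proposition 5.** *For $0\le K<1$, the conclusion of Theorem 1 fails in general, whatever the constants.*

*Proof.* Let the $X_i$ be independent and uniform on $[0,1]$, with $A=[0,1]^2$ and $B=1$. Use two models: the constants, and the space $S_m$ of histograms on the regular $N\times N$ grid, where $N=\lfloor n^{1/3}\rfloor$. Conditions (M1)–(M3) hold with $\phi_1=\phi_2=1$. The first model contains $s$, so an oracle inequality would give risk $O(1/n)$.

The estimator in the first model is exactly $s$. Since $s\in S_m$ too, minimizing the quadratic function $\gamma_n$ on $S_m$ gives
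$$Q:=\gamma_n(s)-\gamma_n(\hat\pi_m)=\max_{t\in S_m}\{2Z(t)-\|t\|_n^2\}=\|\hat\pi_m-s\|_n^2 .$$
The histogram model is selected whenever $Q>KN^2/n$. So in all cases $\|\tilde\pi-s\|_n^2\ge Q-KN^2/n$.

Section 2.1 does not use (1), so we may define $\Omega$ with any $\varepsilon\in(0,1/2]$ such that $(1+\varepsilon)^{-1}>K$. By (3), $Q\ge\mathbf 1_\Omega\,\chi_m^2/(1+\varepsilon)$.

Here $v_1$ is constant on $[0,1]$ and the other $v_l$ are centred, so $\mathbb E\chi_m^2=N(N-1)/n$. Also $\chi_m\le2N$ by (2), so Lemma 2 gives $\mathbb E[\mathbf 1_{\Omega^c}\chi_m^2]=O(N^2n^{-4/3})$. Therefore
$$\mathbb E\|\tilde\pi-s\|_n^2\ge\Big(\frac1{1+\varepsilon}-K-o(1)\Big)\frac{N^2}n ,$$
and the right side is of order $n^{-1/3}$. ∎

This is the analogue of the minimal-penalty phenomenon of Birgé and Massart [5]. The deterministic step in Section 2.3 follows the standard model-selection scheme of [4, 8].
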